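# Bidding Games Are Random-Turn Games: Borel Objectives and General Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

In a *bidding game*, two players with budgets hold an auction in every turn to decide who moves a token on a graph. The organizing phenomenon of the area is an equivalence with *random-turn games*, in which a coin takes the place of the auction. The equivalence has been established case by case, for a few objectives and a few auction rules. It is known to fail in infinite-duration games when bids are discrete.

We prove general forms of the equivalence. Under first-price bidding it holds for every Borel objective on every graph. The Richman threshold is the probability of losing the fair random-turn game, and poorman and taxman thresholds are values of a random-turn game in which the bias is negotiated. For a large class of auctions, including all-pay auctions with any tax rate, every prefix-independent Borel objective on a strongly-connected graph is decided by a single coin. Its bias is the value of a one-shot game that depends on neither the graph nor the objective. Finally, we determine the granularity of bids that the equivalence requires, and show that cents suffice for prefix-independent objectives when ties are broken at random.

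## 1 Introduction

A graph game is played by moving a token along the edges of a graph. Player 1 wins if the resulting infinite path belongs to a given set, his *objective*, and otherwise Player 2 wins. Such games are classified by their objectives and by the rule that decides who moves.

In *bidding games* [LLPSU99], the players have budgets and every move is auctioned. In a *first-price* auction only the winner pays, and in an *all-pay* auction both players do. Payments go to the opponent (*Richman* bidding), to the bank (*poorman* bidding), or partly to each (*taxman* bidding). The main quantity is the *threshold*, the share of the total budget above which Player 1 wins and below which he loses.

**Continuous-bidding games.** Lazarus et al. [LLPSU99] discovered that the threshold of a first-price Richman reachability game equals the probability that Player 1 loses the *random-turn game*, in which a fair coin selects the mover. They also showed that poorman thresholds do not obey this rule.

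The equivalence reappeared in mean-payoff games on strongly-connected graphs. There, first-price Richman bidding corresponds to a fair coin [AHC19], and poorman bidding to a coin whose bias is the budget ratio [AHI18]. Taxman bidding interpolates between the two [AHZ21]. All-pay Richman and poorman bidding also correspond to coins, the latter with yet another bias [AJZ21]. These coincidences are the theme of the survey [AH20].

**Discrete-bidding games.** The strategies in these works place arbitrarily small bids. Avni and Sadhukhan [AS25] question their practical relevance and study games in which bids are given in cents [DP10]. Here the equivalence breaks. There is a Büchi game that Player 1 wins with any positive budget under continuous bidding, and loses with the entire budget under discrete bidding [AAH21]. What survives is a rounded *average property* of the thresholds, which is known for reachability [DP10], parity [AS25], and mean-payoff objectives [AS26].

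**Previous results.** Each equivalence above is tied to its objective. Most recently, Asadi et al. [AHG+26] treat Richman games that also contain turn-based vertices, and note that parity, mean-payoff, and discounted-sum objectives each need a separate proof. For some other mechanisms, a finite-duration equivalence has been considered unlikely [AS26]. Three questions remain. For which objectives does the equivalence hold? For which auctions, and what determines the bias? How fine must the bids be?

**Our results.** First, under first-price bidding the equivalence holds for *every Borel objective on every arena* (Theorem 4.2). For Richman bidding, the threshold is the probability of losing the fair random-turn game. For poorman and taxman bidding, we introduce a random-turn game in which Player 1 offers a settlement in each turn, and a more generous offer earns him a better coin if it is refused. Its value is exactly the threshold. To our knowledge, this is new already for reachability.

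Second, we identify the source of the bias. Consider any auction that does not depend on the unit of money. We associate with it a one-shot game in which winning the auction is worth $1$ and payments are weighted according to the budget ratio. When this game has a value, the auction acts as a coin with that bias, for every prefix-independent Borel objective on every strongly-connected graph (Theorem 5.4). We prove that the value exists for every highest-bid-wins auction that satisfies mild conditions (Theorem 5.8). The known biases become short calculations, and we obtain those of all-pay taxman bidding, second-price auctions, and lotteries (Proposition 5.6).

Third, we turn to discrete bids. Suppose that the bids in turn $n$ are multiples of $\gamma_n$. With the usual tie-breaking rule, the Richman equivalence holds for all Borel objectives, in the limit of large budgets, if and only if $\sum\gamma_n<\infty$ (Theorem 6.1). With random tie-breaking, cents suffice for all prefix-independent objectives (Theorem 6.2). We also extend the average property of [AS25, AS26] to all such objectives (Theorem 6.3).

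We separate the objective from the auction by means of a certificate that we call a *plan*. Its construction adapts Martin's proof of Blackwell determinacy [Mar98], together with a cutoff argument like those used for local determinacy [AAH21, BBR21]. Certifying probabilities by supermartingales goes back to Ville [Vil39]; see also [Vov09]. The main new step is Lemma 5.2, which follows a plan under an arbitrary auction with no loss in the bias.

## 2 Preliminaries

### 2.1 Arenas and objectives

An *arena* is a finite or countable directed graph $\langle V,E\rangle$ in which every vertex has a successor, with a partition $V=V_0\cup V_1\cup V_2$. Player $i$ moves at the *controlled* vertices in $V_i$, and $V_0$ is the set of *bidding vertices*. The arena is *pure* if $V=V_0$.

A *game* $\mathcal G$ consists of an arena, an initial vertex, and a Borel objective $W\subseteq V^\omega$. We write $W_1=W$ and $W_2=V^\omega\setminus W$. The objective is *prefix-independent* if adding or removing a finite prefix does not affect membership in it. Parity and mean-payoff objectives are examples.

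### 2.2 Bidding games

The players have budgets $B_1,B_2\ge0$. Outside Section 6, the initial budgets are $\rho$ and $1-\rho$, and we call $\rho$ the *initial ratio*. We fix a *tax rate* $\tau\in[0,1]$. A fraction $\tau$ of each payment goes to the bank, and the rest goes to the opponent. Thus $\tau=0$ is Richman bidding and $\tau=1$ is poorman bidding. At a bidding vertex, the players simultaneously bid $b_i\in[0,B_i]$, and the winner of the auction moves.

**Definition 2.1 (Auction).** An *auction* is given by Borel functions that specify the probability that Player 1 wins with bids $(b_1,b_2)$, and payments $\pi_i\in[0,b_i]$ that depend on the bids and on the winner. We require *scale invariance*: multiplying both bids by $t>0$ preserves the winning probability and multiplies the payments by $t$.

A player *wins* a game if he has a pure strategy all of whose plays satisfy his objective. He wins *almost surely* if he has a possibly randomized strategy that satisfies it with probability $1$ against every strategy of the opponent.

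**Definition 2.2 (Threshold).** A number $\mathrm{Th}\in[0,1]$ is the *threshold* of a first-price game if Player 1 wins when $\rho>\mathrm{Th}$ and Player 2 wins when $\rho<\mathrm{Th}$, however ties are broken.

### 2.3 Random-turn games

For $p\in(0,1)$, the game $\mathrm{RT}_p(\mathcal G)$ has no budgets. At a bidding vertex, Player 1 moves with probability $p$ and otherwise Player 2 moves.

A *bias function* is a nondecreasing $F:[0,1]\to[0,1]$ that maps $(0,1)$ into $(0,1)$.

**Definition 2.3 (Settlements).** In the game $\mathrm{RT}_F(\mathcal G)$, at each bidding vertex Player 1 offers a number $x\in[0,1]$. If Player 2 accepts, the game ends and she wins with probability $x$. If she refuses, Player 1 moves with probability $F(x)$ and otherwise she moves.

We use pure strategies in both games. We denote by $L_p$ and $L_F$ their values for Player 2, that is, the probability that Player 1 loses under optimal play. Lemma 3.3 shows that these values exist.

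### 2.4 Tools

We use three classical theorems.

- **Borel determinacy** [Mar75]. In a turn-based game with countably many moves and a Borel winning set, one of the players has a winning strategy.
- **Ville's inequality** [Vil39]. A nonnegative supermartingale that starts at $z$ ever reaches $[1,\infty)$ with probability at most $z$.
- **Glicksberg's theorem** [Gli50]. A zero-sum game on $[0,K]^2$ with a bounded upper-semicontinuous payoff has a value in mixed strategies, and the maximizer has an optimal strategy.

## 3 Plans

Fix a game $\mathcal G$ and a bias function $F$. Put $F_1(c)=F(c)$ and $F_2(c)=1-F(1-c)$.

Intuitively, a plan maintains a fictitious *capital*, which drops when its owner moves and rises when the opponent moves. The plan promises a win unless the capital reaches $1$.

**Definition 3.1 (Plan).** A *record* is a path from the initial vertex in which each edge is labeled by the player who chose it. A *plan* for Player $i$ starts with a capital $c_0\in[0,1]$. To each finite record that it generates with current capital $c<1$, it assigns a successor vertex $\sigma$ and numbers $c^-,c^+$ such that
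$$0\le c^-\le c\le c^+\le1,\qquad F_i(c)\,c^-+(1-F_i(c))\,c^+\le c. \tag{1}$$
At controlled vertices, $c^-=c^+=c$. If Player $i$ moves, he moves to $\sigma$ and the capital becomes $c^-$. If the opponent moves, to any successor, it becomes $c^+$. The plan *expires* when the capital equals $1$. We require that every infinite record that it generates without expiring satisfies $W_i$.

Let $\kappa_i\in[0,1]$ be the infimum of the initial capitals of plans for Player $i$.

### 3.1 Existence of plans

**Lemma 3.2.** $\kappa_1+\kappa_2\le1$.

*Proof.* Let $0<y_0<x_0<1$. We show that Player 1 has a plan with initial capital $x_0$, or Player 2 has one with initial capital $1-y_0$. This suffices, since if $\kappa_1+\kappa_2>1$ we could choose $1-\kappa_2<y_0<x_0<\kappa_1$.

Consider a turn-based game $\Gamma$ that maintains the token and a number $x$, initially $x_0$. At a controlled vertex, its owner moves. At a bidding vertex, Player 1 makes a *proposal* $(s,u)$, where $s\ge0$ is rational and $u$ is a successor. Player 2 has two options.

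- She *yields*: the token moves to $u$, and $x$ becomes $x-(1-F(x))s$.
- She *takes*: she chooses the successor, and $x$ becomes $x+F(x)s$.

Player 1 wins as soon as $x\ge1$, and Player 2 wins as soon as $x\le0$. An infinite play is decided by $W$. By Borel determinacy, one of the players wins $\Gamma$.

Suppose that Player 1 wins. His strategy never allows Player 2 to reach $x\le0$. It defines a plan with
$$c=x,\quad \sigma=u,\quad c^-=x-(1-F(x))s,\quad c^+=\min\{1,\,x+F(x)s\}.$$
Condition (1) is immediate. An infinite record that never expires is an infinite play consistent with his strategy, so it satisfies $W_1$.

Suppose that Player 2 wins, and fix a winning strategy. We construct a plan whose capital is $1-y$, starting with $y=y_0$. With each record on which the plan has not expired, we associate a position of $\Gamma$ that is consistent with her strategy, has the same path, and satisfies
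$$0<y<x<1.$$
At controlled vertices we copy moves between the record and $\Gamma$.

At a bidding vertex, let $S$ be the set of all $s$ for which she takes some proposal $(s,u)$. Her strategy is winning, so $x+F(x)s<1$ for all $s\in S$, and $S$ is bounded. Let $s^*=\sup S$, with $s^*=0$ if $S$ is empty. Define
$$y^+=y+F(x)s^*,\qquad y^-=\max\{0,\;y-(1-F(x))s^*\},$$
and set $c^-=1-y^+$ and $c^+=1-y^-$. We extend the position of $\Gamma$ according to who moves.

- *Player 2 moves.* If $S\neq\emptyset$, fix a proposal $(s,u)$ that she takes and that has $s>s^*-(x-y)$. Let $\sigma$ be her move in response. If $S=\emptyset$, use any proposal $(0,u)$, to which she yields, and let $\sigma=u$. In both cases the new number $x'$ satisfies $y^+<x'<1$.
- *Player 1 moves to $u$.* Use a proposal $(s,u)$ with $s^*<s<s^*+(x-y)$. She yields, and $x'>y-(1-F(x))s^*$. Hence either $y^-=0$ and the plan expires, or $0<y^-<x'<1$.

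Since $F(y)\le F(x)$ and $y^-\le y^+$, we have
$$(1-F(y))y^++F(y)y^-\;\ge\;(1-F(x))y^++F(x)y^-\;\ge\;y.$$
This is (1) for Player 2. An infinite record that never expires gives an infinite play of $\Gamma$ consistent with her strategy, so it satisfies $W_2$. ∎

### 3.2 From plans to random-turn strategies

**Lemma 3.3.** $L_F=\kappa_1=1-\kappa_2$. If $F\equiv p$, then also $L_p=\kappa_1$, and in $\mathrm{RT}_p(\mathcal G)$ a plan expires with probability at most its initial capital.

*Proof.* Player 1 follows a plan by always offering $x=c$. Player 2 follows a plan by accepting exactly the offers $x\ge1-c$. When she refuses, she moves with probability $1-F(x)\ge F_2(c)$.

In both cases, (1) shows that the owner's capital is a supermartingale, which we freeze at a settlement or at expiry. The owner loses with probability at most $c$ after a settlement at capital $c$. At expiry we have $c=1$. If neither occurs, the owner wins. Thus the owner loses with probability at most $\mathbb E[\lim c]\le c_0$.

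Player 2's upper value is therefore at most $\kappa_1$, and her lower value is at least $1-\kappa_2$. By Lemma 3.2, all four numbers coincide. For $F\equiv p$ the same argument applies without settlements. ∎

**Lemma 3.4 (Critical bias).** Let the arena be finite, pure, and strongly connected, and let $W$ be prefix-independent. For each $p\in(0,1)$, one player wins $\mathrm{RT}_p(\mathcal G)$ almost surely from every vertex. There is a *critical bias* $p^*\in[0,1]$ such that this is Player 1 when $p>p^*$ and Player 2 when $p<p^*$.

*Proof.* Write $L_p(v)$ for the value from $v$. By prefix independence,
$$L_p(v)=p\min_{(v,u)\in E}L_p(u)+(1-p)\max_{(v,u)\in E}L_p(u). \tag{2}$$
If $v$ maximizes $L_p$, then so do all its successors. Hence $L_p$ is constant.

If $L_p<1$, Player 1 has from every vertex a plan with initial capital at most some $c_0<1$. He starts a new plan whenever one expires. Each plan expires with conditional probability at most $c_0$, so almost surely some plan never expires, and he wins. If $L_p=1$, then $\kappa_2=0$ and the same argument applies to Player 2.

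Finally, a Player 1 plan for bias $p$ is also a plan for every larger bias, so $L_p$ is nonincreasing in $p$. ∎

## 4 First-Price Bidding Games with Borel Objectives

In this section we use the bias function
$$F_\tau(x)=\frac{1-\tau+\tau x}{2-\tau}.$$
It satisfies $1-F_\tau(1-x)=F_\tau(x)$, so condition (1) is the same for both players.

The idea is to keep one's share of the total budget above the capital. A share cannot exceed $1$, so the plan never expires. For later use, we allow the bids to be rounded.

**Lemma 4.1.** Let $\gamma_1,\gamma_2,\ldots\ge0$ have a finite sum $S$. Suppose that bids in turn $n$ must be multiples of $\gamma_n$, with no restriction when $\gamma_n=0$. If Player $i$ has a plan with initial capital $c_0$, and his budget exceeds $c_0+S$, then he wins the first-price game, however ties are broken.

*Proof.* Let $B$ be his budget, $B'$ the opponent's budget, and $S_n=\sum_{j\ge n}\gamma_j$. He moves according to the plan and maintains the following invariant.

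**Invariant:** before turn $n$, there is $\lambda>0$ with $B\ge\lambda c+S_n$ and $B'<\lambda(1-c)-S_n$.

The invariant holds initially with $\lambda=1$, and it is preserved at controlled vertices. Since $B'\ge0$, it implies $c<1$. Thus the plan never expires and he wins.

At a bidding vertex, define
$$a=\lambda\,\frac{c-c^-}{1-\tau c^-},\qquad \lambda'=\lambda-\tau a=\lambda\,\frac{1-\tau c}{1-\tau c^-}>0.$$
Direct calculation gives
$$\lambda'c^-=\lambda c-a,\qquad \lambda'(1-c^-)=\lambda(1-c)+(1-\tau)a. \tag{3}$$
Condition (1) reads $(1-\tau c)(c^+-c)\le(1-\tau+\tau c)(c-c^-)$, that is, $\lambda'(c^+-c)\le(1-\tau+\tau c)a$. Adding $\lambda'c=\lambda c-\tau ac$ gives
$$\lambda'c^+\le\lambda c+(1-\tau)a,\qquad \lambda'(1-c^+)\ge\lambda(1-c)-a. \tag{4}$$

Player $i$ bids $a$, rounded up to a multiple of $\gamma_n$. He can afford this, since $a\le\lambda c$ by (3). If he wins the bidding, he pays at most $a+\gamma_n$, and (3) restores the invariant with $\lambda'$. If he loses, the opponent pays at least $a$, and (4) restores it. ∎

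Lemma 4.1 with $\gamma_n=0$ shows that Player 1 wins when $\rho>\kappa_1$, and Player 2 wins when $1-\rho>\kappa_2$. Together with Lemma 3.3, and since $F_0\equiv\frac12$, we obtain the following.

**Theorem 4.2.** For every arena, every Borel objective, and every tax rate $\tau$, the first-price bidding game has the threshold
$$\mathrm{Th}=L_{F_\tau}.$$
In particular, under Richman bidding $\mathrm{Th}=L_{1/2}$.

**Example 4.3.** Let the winner of each bidding choose a number in $\{-1,+1\}$, and let $X_n$ be the sum of the first $n$ choices. Consider the objective
$$\liminf_n \frac{X_n}{\sqrt{2n\log\log n}}\ge-z.$$
In the fair random-turn game, Player 1 always chooses $+1$ and Player 2 always chooses $-1$. By the law of the iterated logarithm, the Richman threshold is $0$ for $z\ge1$ and $1$ for $z<1$. Thus the equivalence determines the fluctuations of a mean-payoff game, and not only its average.

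## 5 General Auctions

### 5.1 The bias of an auction

Fix an auction, a tax rate $\tau$, and a reference ratio $r\in(0,1)$. Player 1's *surplus* is
$$Y=(1-r)B_1-rB_2.$$
Initially $Y=\rho-r$, and always $Y\le B_1\le1$. One auction changes $Y$ by exactly
$$\Delta=\beta\pi_2-\alpha\pi_1,\qquad\text{where }\alpha=1-\tau r,\quad\beta=1-\tau(1-r).$$
Let $w=1$ if Player 1 wins the auction and $w=0$ otherwise. We consider the one-shot game, without budgets, in which Player 1's payoff is $w+\Delta$ and Player 2's payoff is $1-w-\Delta$. We cap the gains so that rare large payments do not count.

**Definition 5.1 (Bias).** Player 1 *can buy $p$ at $r$* if there are $K\ge1$ and a distribution $\mu$ on $[0,K]$ such that, when he bids according to $\mu$,
$$\mathbb E\big[w+\min\{\Delta,K\}\big]\ge p\qquad\text{for every bid }b_2\ge0.$$
The definition for Player 2 uses $1-w$ and $-\Delta$. Let $P_i(r)$ be the supremum of what Player $i$ can buy. If $P_1(r)+P_2(r)=1$, the auction *has the bias* $P(r)=P_1(r)$.

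Bidding $0$ shows that $P_i(r)\ge0$. Playing two distributions against each other shows that $P_1(r)+P_2(r)\le1$.

### 5.2 From plans to bidding strategies

With random bids, a player cannot maintain an invariant as in Lemma 4.1, because his budget fluctuates as much as the capital does. Instead, we compare the surplus with a small power $c^\theta$ of the capital. The bids are scaled down by $\theta$, so their randomness costs a term of order $\theta^2$. The concavity of $c^\theta$ gains a term of order $\theta$, which covers this cost.

**Lemma 5.2.** Suppose that Player 1 can buy $p\in(0,1)$ at $r$ using $K$ and $\mu$. Put
$$m=\min\{p,1-p\},\qquad \theta=\frac{m^4}{24K^2}.$$
Consider a plan for $F\equiv p$ with initial capital $c_0$, and suppose that his surplus is $Y_0>0$. He can follow the plan so that the surplus stays positive and the plan expires with probability at most $c_0^\theta/Y_0$.

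*Proof.* We show that $Z=c^\theta/Y$, stopped at expiry, is a supermartingale. At expiry $Z=1/Y\ge1$, so Ville's inequality then gives the claim. Nothing changes at controlled vertices, so consider a bidding vertex.

*The bid.* Define $s\in[0,\frac1{1-p}]$ by $c^-=c\,(1-(1-p)s)$, with $s=0$ if $c=0$. By (1), $c^+\le c(1+ps)$. Hence the next capital satisfies
$$c'\le c(1+\xi),\qquad\text{where }\xi=s(p-w).$$
Player 1 draws $b$ from $\mu$ and bids $\theta sYb$. Since $\theta sK\le\theta K/m\le\frac12$, the bid is at most $Y/2\le B_1$.

If $s=0$, he pays nothing and $c'=c$, so $Z$ does not increase. Assume that $s>0$, and fix Player 2's bid $b_2$.

*The surplus.* By scale invariance, $Y'=Y(1+\theta s\Delta)$, where $\Delta$ and $w$ are distributed as in the auction with bids $b$ and $b_2/(\theta sY)$. Let $\eta=\theta s\min\{\Delta,K\}$. Since $\Delta\ge-K$,
$$|\eta|\le\theta sK\le\tfrac12,\qquad Y'\ge Y(1+\eta)>0.$$
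Definition 5.1 gives $\mathbb E[\eta]\ge\theta\,\mathbb E[\xi]$.

*The capital.* We have $0\le1+\xi\le1/m$ and $ms\le|\xi|\le s$. On $(0,1/m]$, the second derivative of $t^\theta$ is at most $-\theta(1-\theta)m^2\le-\theta m^2/2$. By Taylor's theorem,
$$(1+\xi)^\theta\le1+a,\qquad\text{where }a=\theta\xi-\tfrac14\theta m^4s^2.$$
Since $s\le1/m$, we have $|a|\le2\theta s$.

*The quotient.* The bounds on $a$ and $\eta$ give
$$\frac{1+a}{1+\eta}=1+a-\eta-\frac{\eta(a-\eta)}{1+\eta}\le1+a-\eta+6\theta^2s^2K^2=1+\theta\xi-\eta,$$
where the last equality is the choice of $\theta$. Thus $Z'\le Z(1+\theta\xi-\eta)$, and $\mathbb E[Z']\le Z$. ∎

The lemma holds symmetrically for Player 2, whose surplus is $-Y$. Combining it with Lemma 3.3 gives a bound for all Borel objectives.

**Theorem 5.3.** Suppose that Player 1 can buy $p\in(0,1)$ at $r$. There is $\theta>0$ such that in every game, for all $\rho>r$ and $\varepsilon>0$, he has a strategy that loses with probability at most
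$$\frac{(L_p+\varepsilon)^\theta}{\rho-r}.$$

If the auction is deterministic and $\mu$ is a single bid, then $Z$ never increases. In that case he wins surely whenever this bound is below $1$.

### 5.3 The equivalence

**Theorem 5.4.** Let the arena be finite, pure, and strongly connected, and let $W$ be a prefix-independent Borel objective with critical bias $p^*$. Fix any auction, any tax rate, and $\rho\in(0,1)$.

1. If $P_1(\rho)>p^*$, then Player 1 wins almost surely. If $P_2(\rho)>1-p^*$, then Player 2 does. In particular, if the auction has a bias, then Player 1 wins almost surely when $P(\rho)>p^*$, and Player 2 when $P(\rho)<p^*$.
2. Suppose that $\tau=0$ and that the players can buy $p$ and $1-p$, respectively, for some $p\in(0,1)$. Then the winner of $\mathrm{RT}_p(\mathcal G)$ wins the bidding game almost surely, even if $p=p^*$.

*Proof.* By symmetry, we consider Player 1. Suppose first that he can buy $p$ at some $r<\rho$, and that $L_p=0$ at every vertex.

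He plays in phases. At the start of a phase his surplus is some $Y>0$. By Lemma 3.3 he has a plan with $c_0^\theta\le Y/2$, which he follows as in Lemma 5.2. If it expires, a new phase starts. Each phase ends with conditional probability at most $\frac12$, so almost surely some phase never ends. A suffix of the path is then in $W$, and hence so is the path.

This proves Item 2, since for $\tau=0$ Definition 5.1 does not depend on $r$.

For Item 1, choose $p^*<p<p'$ such that he can buy $p'$ at $\rho$, using $K$ and $\mu$. By Lemma 3.4, $L_p=0$ at every vertex. It remains to buy $p$ at some $r<\rho$. Let $\alpha,\beta$ be the coefficients at $\rho$, and $\alpha',\beta'$ those at $r$. Multiply all bids, and $K$, by $t=\beta/\beta'\ge1$. In terms of the unscaled payments, the change in the surplus at $r$ is
$$t(\beta'\pi_2-\alpha'\pi_1)=\Delta-(t\alpha'-\alpha)\pi_1\ge\Delta-(t\alpha'-\alpha)K.$$
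The last term tends to $0$ as $r\uparrow\rho$, so he can buy $p$ at every $r<\rho$ that is close enough to $\rho$. ∎

The theorem extends to payoffs. Let $\varphi:V^\omega\to\mathbb R$ be a bounded prefix-independent Borel function, which Player 1 maximizes. Apply Lemma 3.4 to the objectives $\{\varphi\ge z\}$. It shows that the random-turn game has a value $\mathrm{val}(p)$, namely the supremum of those $z$ for which Player 1 wins, and that $\mathrm{val}$ is nondecreasing.

**Corollary 5.5.** On an arena as in Theorem 5.4, suppose that the auction has a bias $P(\rho)\in(0,1)$ at which $\mathrm{val}$ is continuous. Then the bidding game has the value $\mathrm{val}(P(\rho))$, and each player can guarantee it almost surely up to any $\varepsilon>0$.

*Proof.* If $z<\mathrm{val}(P(\rho))$, then $z<\mathrm{val}(p)$ for some $p<P(\rho)$. The critical bias of $\{\varphi\ge z\}$ is then at most $p$, and Theorem 5.4 applies. The case $z>\mathrm{val}(P(\rho))$ is symmetric. ∎

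### 5.4 Computing the bias

In a *lottery* [Tul80], both players pay their bids and Player 1 wins with probability $b_1/(b_1+b_2)$, or $\frac12$ if both bid $0$. In a *second-price* auction, the higher bidder wins and pays the lower bid.

**Proposition 5.6.** The following auctions have the biases listed. In each case, the players can buy exactly $P(r)$ and $1-P(r)$.

| Auction | Bias $P(r)$ |
|---|---|
| First-price, second-price, lottery | $\beta/(\alpha+\beta)=F_\tau(r)$ |
| All-pay, $r\ge\frac12$ | $1-\alpha/(2\beta)$ |
| All-pay, $r\le\frac12$ | $\beta/(2\alpha)$ |

*Proof.* In the first row, it suffices by symmetry to consider Player 1, and we take $K=1$.

*First and second price.* He bids $b=1/(\alpha+\beta)$. If he wins, he pays at most $b$. If he loses, Player 2 pays at least $b$. His payoff is at least $1-\alpha b=\beta b$ in both cases.

*Lottery.* He bids $b=\beta/(\alpha+\beta)^2$. Writing $T=b+b_2$, his expected payoff is
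$$b/T+\beta T-(\alpha+\beta)b\ \ge\ 2\sqrt{\beta b}-(\alpha+\beta)b=\beta/(\alpha+\beta).$$
When the cap applies, his payoff is at least $1$.

*All-pay.* By symmetry assume $r\ge\frac12$, so that $\alpha\le\beta$, and take $K=1/\beta$. We use the equilibrium bids of the one-shot all-pay auction [HR89].

Player 1 bids uniformly in $[0,K]$. Against $b_2\le K$, his expected payoff is
$$(1-\beta b_2)+\beta b_2-\frac{\alpha}{2\beta}=1-\frac\alpha{2\beta}.$$
Player 2 bids uniformly in $[0,K]$ with probability $\alpha/\beta$, and otherwise bids $0$. Against $b_1\le K$, her expected payoff is at least
$$\frac\alpha\beta(1-\beta b_1)+\alpha b_1-\frac\alpha{2\beta}=\frac\alpha{2\beta}.$$
The cap has no effect on these bids. An opposing bid above $K$ leaves a capped payoff at least as high as the bid $K$ does. ∎

For first-price bidding, these are the biases found for mean-payoff games in [AHC19, AHI18, AHZ21], where [AHZ21] parameterizes the tax by $1-\tau$. For all-pay bidding with $\tau\in\{0,1\}$, they are the biases found for mixed strategies in [AJZ21].

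### 5.5 Existence of a bias

**Definition 5.7 (Regular auction).** An auction is *regular* if the higher bid wins and the payments have the following form. When the winner bids $x$ and the loser bids $y\le x$, they pay $f(x,y)$ and $g(x,y)$, respectively, where:

- $f$ and $g$ are continuous;
- $f$ is nondecreasing in $x$, and $g$ is nonincreasing in $x$;
- $f(x,x)\ge g(x,x)$ and $f(1,0)>0$.

For example, the winner may pay his bid while the loser forfeits any fixed fraction of hers.

**Theorem 5.8.** Every regular auction has a bias, for every tax rate and every $r\in(0,1)$.

*Proof.* Player 1's one-shot payoff $U$ is given by
$$U^+=1-\alpha f(b_1,b_2)+\beta g(b_1,b_2)\qquad\text{or}\qquad U^-=\beta f(b_2,b_1)-\alpha g(b_2,b_1),$$
according to whether he wins or loses. The gain from winning a tie is $J(b)=U^+(b,b)-U^-(b,b)$. It is continuous and satisfies $J\le1=J(0)$.

Let $\overline U$ equal $U$ off the diagonal and $\max\{U^+,U^-\}$ on it. This function is upper semicontinuous. By Glicksberg's theorem, the game $\overline U$ on $[0,K]^2$ has a value $v_K$, and Player 1 has an optimal strategy $\mu$.

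Bidding $0$ shows that $v_K\ge0$. Against the bid $0$, the strategy $\mu$ earns $1-\alpha f(1,0)\,\mathbb E[b_1]$. Hence
$$\mu(\{K\})\le\frac1{\alpha f(1,0)K}.$$

We perturb $\mu$ to remove ties. Draw $b_1$ from $\mu$, and draw $t$ uniformly from $(0,\delta)$ for a small $\delta<1$. Bid $b_1'=b_1+t$ if $J(b_1)\ge0$, and $b_1'=b_1-t$ otherwise. This bid is nonnegative for small $\delta$, since $J>0$ near $0$. Against any fixed $b_2$, a tie has probability $0$.

We use the cap $K+1$. Since $U^-$ is nondecreasing in $b_2$, it suffices to consider $b_2\le K+\delta$, where the cap has no effect. Put $\bar b_2=\min\{b_2,K\}$. We claim that whenever $b_1'\neq b_2$,
$$U(b_1',b_2)\ge\overline U(b_1,\bar b_2)-\mathbf 1[b_1=K]-o(1),$$
uniformly as $\delta\to0$.

If the pairs $(b_1',b_2)$ and $(b_1,\bar b_2)$ have the same strict order, the claim follows from uniform continuity. Otherwise, all four bids are within $\delta$ of $b_1$, and there are three cases.

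- $J(b_1)<0$. Then $b_1'<b_2$, since $b_1'>b_2$ would give $b_1>\bar b_2$. Up to $o(1)$ he receives $U^-(b_1,b_1)$, the larger of the two diagonal payoffs.
- $J(b_1)\ge0$ and $b_1'>b_2$. Up to $o(1)$ he receives $U^+(b_1,b_1)$, again the larger one.
- $J(b_1)\ge0$ and $b_1'<b_2$. Then $b_1<b_2$ but $b_1\ge\bar b_2$, so $b_1=K$. His loss is at most $J(K)+o(1)\le1+o(1)$.

This proves the claim, and so $P_1(r)\ge v_K-O(1/K)$.

The same argument applies to Player 2. Her payoff, with ties resolved in the way she prefers, is at least $1-\overline U$. Hence $P_2(r)\ge1-v_K-O(1/K)$. Add the two inequalities and let $K\to\infty$. ∎

## 6 Discrete-Bidding Games

In this section we consider first-price Richman bidding with total budget $k$. We write $\mathrm{Th}=L_{1/2}$ for the continuous threshold.

Under *advantage-based* tie-breaking [DP10, AS25], one player holds a marker and may add it to his bid. He wins a tie exactly when he has added it. If he wins a bidding with the marker added, it passes to the opponent.

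### 6.1 The necessary granularity

**Theorem 6.1.** Let $\gamma_1\ge\gamma_2\ge\cdots>0$, and require the bids in turn $n$ to be multiples of $\gamma_n$.

1. Suppose that $S=\sum\gamma_n$ is finite. In every game and under every tie-breaking rule, Player 1 wins if $B_1>k\,\mathrm{Th}+S$, and Player 2 wins if $B_1<k\,\mathrm{Th}-S$.
2. Suppose that $\sum\gamma_n=\infty$. There is a two-vertex game with a prefix-independent Borel objective and $\mathrm{Th}=0$ that Player 2 wins under advantage-based tie-breaking, for every $k$ and all initial budgets.

*Proof.* Item 1 follows from Lemmas 3.3 and 4.1 after scaling by $k$.

For Item 2 we adapt the Büchi example of [AAH21]. The winner of turn $n$ chooses $v_n\in\{0,1\}$, and Player 1's objective is
$$\sum_{n\ge2}\gamma_n\,\mathbf 1[v_{n-1}=v_n=1]=\infty.$$
The objective is prefix-independent because $\sum(\gamma_n-\gamma_{n+1})$ is finite.

In the fair random-turn game, Player 1 always chooses $1$. The events that he moves in both turns $2j-1$ and $2j$ are independent and have probability $\frac14$. Since $\sum\gamma_{2j}=\infty$ and the terms are bounded, the series diverges almost surely. Thus $\mathrm{Th}=0$.

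In the bidding game, Player 2 always bids $0$, adds the marker whenever she holds it, and chooses $0$. If Player 1 wins turn $n-1$ for free, he gives up the marker and cannot win turn $n$ for free. So $v_{n-1}=v_n=1$ implies that he pays at least $\gamma_n$ in one of these two turns. He never receives money, so the series is at most $2k$. ∎

### 6.2 Random tie-breaking

The next theorem shows that, for prefix-independent objectives, the failure above is due to the tie-breaking rule.

**Theorem 6.2.** Consider a pure arena with $n$ vertices and a prefix-independent Borel objective. Suppose that budgets and bids are integers, and that ties are broken by a fair coin. From a vertex $v$, Player 1 wins almost surely if $B_1\ge k\,\mathrm{Th}(v)+2^{n+1}$, and Player 2 wins almost surely if $B_1\le k\,\mathrm{Th}(v)-2^{n+1}$.

*Proof.* By symmetry, we consider Player 1. By Lemma 3.4, $\mathrm{Th}$ is constantly $0$ or constantly $1$ on each bottom strongly-connected component (BSCC). Player 1 first forces a visit to a BSCC of the first kind.

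Call an edge $(v,u)$ *minimal* if $u$ minimizes $\mathrm{Th}$ among the successors of $v$. From every vertex, some BSCC is reachable along minimal edges. Indeed, among the vertices reachable in this way, consider those with the least threshold. By (2), all successors of such a vertex have the same threshold, so all its edges are minimal. This set is therefore closed under successors, and it contains a BSCC.

Let $d(v)\le n-1$ be the length of a shortest such path. When $d(v)>0$, let $\sigma(v)$ be the next vertex on it. Define
$$h(v)=2^{n+1}-2^{n+1-d(v)},\qquad \Phi(v)=(k+1)\,\mathrm{Th}(v)+h(v).$$
Then $0\le h\le2^{n+1}-4$, so initially $B_1\ge\Phi(v)$.

Suppose that $d(v)>0$, and let $\Phi^+$ be the maximum of $\Phi$ over the successors of $v$. We have $h(\sigma(v))+2^{n+1}-4=2h(v)-4$. Together with (2), this gives
$$\Phi(\sigma(v))+\Phi^+\le2\Phi(v)-4.$$
Player 1 bids $\lceil(\Phi^+-\Phi(\sigma(v)))/2\rceil$, which he can afford, and moves to $\sigma(v)$ if he wins. Whoever wins the bidding, his spare change $B_1-\Phi$ increases by at least $1$. It cannot exceed $k$, so the token reaches a BSCC. There $\Phi\le B_1\le k$, and hence $\mathrm{Th}=0$.

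From then on he bids $0$ and follows an almost-sure winning strategy of the fair random-turn game. He restarts it after every positive bid of Player 2. She is never paid again, so there are at most $k$ restarts. Between restarts the play is a play of the random-turn game. Hence, for each $j$, the probability that there are exactly $j$ restarts and he loses is $0$. ∎

### 6.3 The average property

We return to integer bids and advantage-based tie-breaking. Encode an amount $b$ as $2b$ without the marker and as $2b+1$ with it. The budgets then sum to $N=2k+1$. Only the player with an odd budget may place an odd bid, and equal bids are won by the other player. Put
$$A(a,c)=\lceil a/2\rceil+\lfloor c/2\rfloor.$$
In this encoding, the average property of [DP10, AS25] states that $T(v)=A(T^-,T^+)$, where $T^-$ and $T^+$ are the least and greatest values of $T$ on the successors of $v$.

**Theorem 6.3.** For every pure arena and Borel objective, there is $T:V\to\{0,\dots,N+1\}$ such that from $v$, Player 1 wins if his budget is at least $T(v)$, and Player 2 wins otherwise. If the objective is prefix-independent, then $T$ has the average property.

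*Proof.* Suppose that Player 1 has budget $B$ and bids $b$. The least bid that beats him is $\hat b=b$ if $B$ is odd and $b$ is even, and $\hat b=b+1$ otherwise. We use two facts.

(a) $A(B-b,B+\hat b)=B$. This follows by checking the three possible parities of $(B,b)$.

(b) If $0\le a\le c$ and $A(a,c)\le B$, then some legal bid has $B-b\ge a$ and $B+\hat b\ge c$. Indeed, if $B\ge2\lceil a/2\rceil$, take $b=B-2\lceil a/2\rceil$, which gives $B+\hat b\ge2\lfloor c/2\rfloor+1$. Otherwise $\lfloor c/2\rfloor<\lceil a/2\rceil$, so $a=c=A(a,c)\le B$, and $b=0$ works.

Consider the turn-based game in which Player 1 announces a legal bid and a move $(b,u)$. Player 2 may yield, so that he pays $b$ and moves to $u$. If $B+\hat b\le N$, she may instead take, paying $\hat b$ and choosing the move. By Borel determinacy, one of the players wins this game.

If Player 1 wins it with budget $B$, then he wins the bidding game with every budget at least $B$. He simulates the turn-based game, and (a) and (b) provide bids that keep his actual budget at least as large as the simulated one.

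If Player 2 wins it, then she wins the bidding game from the same budgets. Let $b$ be the largest bid for which her strategy takes some $(b,u)$. She bids $\hat b$ and, if she wins, moves as in that response. If Player 1 wins, then he bid more than $b$, and her strategy yields to his bid and move. If her strategy takes nothing, she bids $0$. Should this bid win, she moves to any successor $u$ and records that she yielded to $(0,u)$. In all cases, the play is consistent with her strategy.

It follows that both games have the same winner, and that the winner is monotone in $B$. This defines $T$.

For a prefix-independent objective, Player 1 wins the turn-based game from $v$ exactly when some bid has $B-b\ge T^-$ and $B+\hat b\ge T^+$. This includes the case in which Player 2 cannot afford to take, since $T^+\le N+1$. By (a), (b), and the monotonicity of $A$, the condition is equivalent to $B\ge A(T^-,T^+)$. ∎

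## 7 Discussion

The equivalence between bidding games and random-turn games does not depend on special features of reachability or mean-payoff objectives. Under first-price bidding it holds for all Borel objectives. For prefix-independent objectives on strongly-connected graphs, it extends to every auction that has a bias. There, the graph and the objective contribute a single number $p^*$, the auction and the budgets contribute a single number $P(\rho)$, and comparing the two determines the winner.

Some restriction on the objective is needed for general auctions. A game that consists of one Richman lottery has the value $\rho$, although the bias of this auction is $\frac12$. For such games we have only the bound of Theorem 5.3. We also leave open the boundary case $P(\rho)=p^*$, apart from Item 2 of Theorem 5.4.

Finally, plans are obtained from Borel determinacy and need not be computable. The translations from plans to bids are explicit, however. A plan constructed once for a given objective and bias can therefore be used under every auction in which that bias can be bought.
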